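\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Signs of intersection numbers on Hilbert schemes]{Signs of intersection numbers on Hilbert schemes of points and the Calogero--Sutherland chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
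We study the integrals of a Chern class of the Hilbert scheme of points on a surface against arbitrary characteristic classes of a tautological bundle. In the Calabi--Yau case we express their generating series through a solution of the infinite Calogero--Sutherland system. We deduce that on Hilbert schemes of K3 surfaces and on generalized Kummer varieties, in every dimension, each such integral with a monomial symmetric function of degree $2j$ has sign $(-1)^j$. For an arbitrary surface we also determine the degrees, and their signs, of the Chern classes on the loci of subschemes with assigned multiple points.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $S$ be a nonsingular projective surface over $\CC$. The Hilbert scheme $S^{[n]}$ carries two kinds of natural bundles. One is the tangent bundle $T$, with its twists $\cT^{[n]}(M)$ by line bundles $M$ on $S$. The twist is the $K$-theory class with fiber $\chi(M)-\chi(I,I\otimes M)$ at the ideal $I$. The other kind consists of the tautological bundles $L^{[n]}$. Write $\Xi(q)=\prod_{n>0}(1-q^n)$. G\"ottsche's formula for the Euler characteristics is the case $M=\cO_S$ of the following result.

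\begin{theorem*}[Carlsson--Okounkov \cite{CO}]
$$\sum_{n\ge0}q^n\int_{S^{[n]}}c(\cT^{[n]}(M))=\Xi(q)^{-\delta_S(M)},\qquad \delta_S(M)=\int_Se(TS\otimes M).$$
\end{theorem*}

Gholampour and Sheshmani \cite{GS} extended this formula to Hilbert schemes relative to a divisor, and studied tautological integrals there as well. Okounkov \cite{O14} proposed to combine the two kinds of bundles, by integrating the total Chern class of $T$ against any characteristic class of $L^{[n]}$. The results on the mixed series mostly identify a ring in which they lie. After normalization they are quasimodular forms if $K_S$ is numerically trivial \cite{ACCX,WZ} (see \cite{C} for $\CC^2$), and multiple $q$-zeta values in general \cite{QY,M}.

Membership in these rings does not determine the sign of an individual intersection number. Signs are of particular interest for Hilbert schemes of K3 surfaces and for generalized Kummer varieties, whose Chern numbers are positive in the range computed in \cite{EGL,NW}. Oberdieck, Song and Voisin \cite{OSV} found the sign of the top Chern character in both series, and of all Chern character numbers in the Kummer series. Localization does not display such signs, because it computes these numbers as coefficients of the \emph{logarithm} of a sum over partitions.

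In this paper we give an exact formula for that sum with all tautological insertions, and read off the signs of the mixed integrals. The tautological factor is unrestricted, while the tangent bundle enters through a single Chern class of any degree. We do not prove the positivity of arbitrary products of Chern classes of $T$.

\subsection{Main results}
Let $r(y)=1+r_1y+r_2y^2+\cdots$ have indeterminate coefficients. We work in the ring
$$\mathcal R=\Q[v,r_1,r_2,\dots][[y,\hbar,q]].$$
For a box $\square$ of a partition, let $h(\square)$ be its hook length and $c(\square)$ its content. The series that controls the mixed integrals is
\begin{equation}\label{Z}
Z=\sum_\lambda q^{|\lambda|}\prod_{\square\in\lambda}\Big(1+\frac{v}{h(\square)^2}\Big)\,r\big(y+\hbar c(\square)\big).
\end{equation}
Put $D=q\,\partial/\partial q$ and $\Delta f(y)=f(y+\hbar)-2f(y)+f(y-\hbar)$. The equations
\begin{equation}\label{CS}
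D^2\phi(y)=v\sum_{a,b\ge0}\ \sum_{s\ge1}s^2\prod_{i=-a}^{b}Q(y+i\hbar)^s,\qquad Q(y)=q\,r(y)\,e^{\Delta\phi(y)}
\end{equation}
determine a unique $\phi\in q\mathcal R$, one power of $q$ at a time. They are the equations of motion of an infinite chain of particles with pair potential proportional to $v/\sinh^2$.

\begin{theorem}\label{main1}
We have
$$Z=e^{\phi(y)}\sum_\lambda\prod_{\square\in\lambda}Q\big(y+\hbar c(\square)\big),$$
and all coefficients of $\log Z\in\mathcal R$ are nonnegative.
\end{theorem}

For $r=1$ we get $Q=q$ and $\phi=-v\log\Xi(q)$, and the theorem is the Nekrasov--Okounkov formula $Z=\Xi(q)^{-1-v}$ \cite{NO}. If we replace $q$ by $q/v$ and let $v\to\infty$, it becomes the Toda equation $D^2\log Z=q\,r\,e^{\Delta\log Z}$ familiar from Hurwitz theory (compare \cite{O00}).

Our main application is the following. For a partition $\lambda$ with $\ell(\lambda)$ parts, let $m_\lambda(E)$ be the monomial symmetric function of the Chern roots of $E$. For an abelian surface $A$, let $K_n\subset A^{[n]}$ be the generalized Kummer variety of dimension $2n-2$.

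\begin{theorem}\label{main2}
Let $n\ge1$, and let $\lambda$ be a partition of $2j$.
\begin{enumerate}
\item[(i)] Suppose that $K_S^2=0$ and $e(S)>0$; for instance, $S$ is a K3, Enriques or rational elliptic surface. Let $L$ satisfy $L\cdot K_S=0$ and $L^2\le0$. If $j\le n$, then
$$(-1)^j\int_{S^{[n]}}c_{2n-2j}(T)\;m_\lambda(L^{[n]})\ge0.$$
\item[(ii)] If $j\le n-1$, then
$$(-1)^j\int_{K_n}c_{2n-2-2j}(K_n)\;m_\lambda(\cO^{[n]})\ge0.$$
\end{enumerate}
Both inequalities are strict if $\ell(\lambda)<n$.
\end{theorem}

The condition for strictness is sharp for $L=\cO$. Indeed $\cO^{[n]}$ has a trivial summand, so $m_\lambda(\cO^{[n]})=0$ when $\ell(\lambda)\ge n$. Any product of Chern classes, Schur classes and Chern characters is a nonnegative combination of the $m_\lambda$. So the sign rule applies to all such products. Proposition \ref{geom} gives the values of the integrals in terms of Theorem \ref{main1}.

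The last result holds on every surface. Fix distinct points $x_1,\dots,x_p\in S$ and positive integers $\mathbf k=(k_1,\dots,k_p)$. Let $\Sigma_{\mathbf k}\subset S^{[n]}$ be the closure of the locus of subschemes having length $k_i$ at $x_i$ for each $i$. For a finite set $V\subset\Z$, define
$$\mu_V(y)=\sum_{\pi}y^{|V|-2|\pi|}\prod_{\{a,b\}\in\pi}w_{|a-b|},\qquad w_k=\frac{q^k}{(1-q^k)^2},$$
where $\pi$ runs over the sets of disjoint pairs of elements of $V$. This is a monomer--dimer partition function. We will see that the $q$-adic limit
$$Y=\lim_{N\to\infty}\mu_{[0,N]}/\mu_{[1,N]}=y+O(y^{-1})$$
exists. Define $B_k(q)$ by inverting this series:
\begin{equation}\label{Bk}
y=Y-\sum_{k\ge1}B_k(q)\,Y^{-k}.
\end{equation}

\begin{theorem}\label{main3}
For every $S$ and $M$,
$$\sum_{n\ge0}q^n\int_{\Sigma_{\mathbf k}}c(\cT^{[n]}(M))=B_{k_1}(q)\cdots B_{k_p}(q)\;\Xi(q)^{-\delta_S(M)}.$$
The series $B_k$ vanishes for even $k$. The coefficient of $q^n$ in $(-1)^jB_{2j+1}$ is zero for $n\le2j$, and is a positive integer for every $n\ge2j+1$.
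\end{theorem}

For example, $B_1=\sum_kw_k$, and $-B_3=\sum_{k<l}w_kw_l$ is one of MacMahon's series. The coefficients of $B_k$ are multiples of universal constants that Qin and Yu \cite{QY} determined by a vertex operator computation. What we add is the dimer formula and the signs.

Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}. Section \ref{s4} carries the geometric statements over to relative Hilbert schemes.

\section{Proof of Theorem \ref{main1}}\label{s1}

We first realize the terms of \eqref{Z} as principal minors of one matrix. This is a finite form of the free fermion trace in \cite{NO}. The eigenvalues of the matrix then move as Calogero--Sutherland particles, by the rank one mechanism of Kazhdan--Kostant--Sternberg \cite{KKS}, in the form used by Ruijsenaars \cite{R}. Positivity will follow by reading \eqref{CS} in the group algebras of the symmetric groups.

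It is convenient to give each content its own variable $\rho_c$, $c\in\Z$. Let $\phi_c$ be the series in $q$ without constant term determined by
\begin{equation}\label{lattice}
D^2\phi_c=v\sum_{a\le c\le b}\ \sum_{s\ge1}s^2(Q_aQ_{a+1}\cdots Q_b)^s,\qquad Q_c=q\rho_c\,e^{\phi_{c+1}-2\phi_c+\phi_{c-1}}.
\end{equation}
By induction, each coefficient of $\phi_c$ is a polynomial in $v$ and finitely many of the $\rho$'s. Write $\omega(h)=1+v/h^2$.

\begin{prop}\label{exact}
$$\sum_\lambda\prod_{\square\in\lambda}\omega(h(\square))\,q\rho_{c(\square)}=e^{\phi_0}\sum_\lambda\prod_{\square\in\lambda}Q_{c(\square)}.$$
\end{prop}

\begin{proof}
By polynomiality it suffices to treat, for each $N\ge1$, the following case: $\rho_c\in\CC^*$ for $|c|<N$, $\rho_c=0$ for $|c|\ge N$, and $v=-m^2$ with $m\in\CC\setminus\Z$. Then only partitions inside the $N\times N$ square contribute to either side.

Let $I=\{-N+1,\dots,N\}$. These partitions correspond to the $N$-element subsets of $I$ by $J(\lambda)=\{\lambda_i-i+1:1\le i\le N\}$. The hook lengths of $\lambda$ are the differences $j-i>0$ with $j\in J(\lambda)$ and $i\in I\setminus J(\lambda)$. Adding a box of content $c$ moves an element of $J(\lambda)$ from $c$ to $c+1$. So for any nonzero $z_j$, $j\in I$,
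\begin{equation}\label{move}
\prod_{j\in J(\lambda)}z_j=\prod_{j\le0}z_j\cdot\prod_{\square\in\lambda}\frac{z_{c(\square)+1}}{z_{c(\square)}}.
\end{equation}

Define $\beta_j$ by $\beta_{-N+1}=1$ and $\beta_{c+1}=q\rho_c\beta_c$. Consider the $I\times I$ matrix
$$\mathsf A_{ij}=\frac{m}{m+i-j}\;\beta_j\prod_{l\in I,\ l<j}\omega(j-l).$$
Cauchy's determinant gives $\det\big(\frac m{m+i-j}\big)_{i,j\in J}=\prod_{i<j\in J}\omega(j-i)^{-1}$. Hence the principal minor of $\mathsf A$ on $J\subset I$ is
\begin{equation}\label{minor}
\det\mathsf A_J=\prod_{j\in J}\beta_j\prod_{\substack{j\in J,\ i\in I\setminus J\\ i<j}}\omega(j-i).
\end{equation}
The sum of the principal minors of size $N+c$ is therefore $(1+O(q))\prod_{j\le c}\beta_j$. The $\beta_j$ have distinct orders in $q$. By the Newton polygon, the eigenvalues of $\mathsf A$ lie in $\CC[[q]]$ and have the form $\xi_j=\beta_j(1+O(q))$. Set
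$$\tilde\phi_c=\sum_{j\in I,\ j\le c}\log(\xi_j/\beta_j).$$
This vanishes for $|c|\ge N$, since $\det\mathsf A=\prod\beta_j$. Define $\tilde Q_c$ from $\tilde\phi$ by the second equation of \eqref{lattice}. Then $\tilde Q_c=\xi_{c+1}/\xi_c$ for $|c|<N$, and $\tilde Q_c=0$ otherwise.

The sum of the principal minors of size $N$ equals the $N$th elementary symmetric function of the $\xi_j$. By \eqref{move} and \eqref{minor}, this equality is the asserted identity with $\tilde\phi$, $\tilde Q$ in place of $\phi$, $Q$. It remains to verify the first equation of \eqref{lattice}.

Let $\mathsf E$ be the diagonal matrix with entries $j+N-1$. Then $D\mathsf A=\mathsf A\mathsf E$. Moreover, all rows of $[\mathsf E,\mathsf A]+m\mathsf A$ are equal. Over $\CC((q))$ write $\mathsf A=\mathsf U\mathsf X\mathsf U^{-1}$ with $\mathsf X=\operatorname{diag}(\xi_j)$. Put $\mathsf L=\mathsf U^{-1}\mathsf E\mathsf U$ and $\mathsf B=\mathsf U^{-1}D\mathsf U$. Differentiation gives
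$$D\mathsf X+[\mathsf B,\mathsf X]=\mathsf X\mathsf L,\qquad D\mathsf L=[\mathsf L,\mathsf B].$$
The first equation says that $D\xi_a/\xi_a=\mathsf L_{aa}$, and that $\mathsf B_{ab}=\xi_a\mathsf L_{ab}/(\xi_b-\xi_a)$ for $a\ne b$. The second then gives
$$D\mathsf L_{aa}=\sum_{b\ne a}\mathsf L_{ab}\mathsf L_{ba}\,\frac{\xi_a+\xi_b}{\xi_a-\xi_b}.$$
The matrix $[\mathsf L,\mathsf X]+m\mathsf X$ has rank one. The vanishing of its principal $2\times2$ minors reads
$$(\xi_a-\xi_b)^2\,\mathsf L_{ab}\mathsf L_{ba}=-m^2\xi_a\xi_b=v\,\xi_a\xi_b.$$
Since $D\beta_a/\beta_a$ is constant, we obtain
$$D^2\log(\xi_a/\beta_a)=v\sum_{b\ne a}\frac{\xi_a\xi_b(\xi_a+\xi_b)}{(\xi_a-\xi_b)^3}.$$
Now sum over $a\le c$. The terms with $b\le c$ cancel in pairs. For $a\le c<b$, put $t=\xi_b/\xi_a=\tilde Q_a\cdots\tilde Q_{b-1}$. The summand is then $t(1+t)/(1-t)^3=\sum_ss^2t^s$. This is \eqref{lattice}, so $\tilde\phi=\phi$.
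\end{proof}

Substitute $\rho_c=r(y+c\hbar)$. By uniqueness $\phi_c=\phi(y+c\hbar)$, and we obtain the formula of Theorem \ref{main1}.

For $f,g\in\mathcal R$, write $f\succeq g$ if all coefficients of $f-g$ are nonnegative. The operator
$$\Delta=2\sum_{k\ge1}\frac{\hbar^{2k}}{(2k)!}\,\partial_y^{2k}$$
preserves this order. An individual shift $y\mapsto y-\hbar$ does not, so the other sums over contents need an argument. We use the standard passage between content products and Hurwitz numbers \cite{D,GH}.

\begin{lemma}\label{JM}
Let $f\in q\mathcal R$ and $f\succeq0$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{a,b\ge0,\ a+b=n-1}\ \prod_{i=-a}^bf(y+i\hbar)\succeq0$ for every $n\ge1$;
\item[(b)] $\displaystyle\log\sum_\lambda\prod_{\square\in\lambda}f(y+\hbar c(\square))\succeq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(y+\hbar x)=\sum_kf_kx^k$, so that $f_k\succeq0$ and $f_0=f$. Let $J_i=\sum_{j<i}(j\,i)$ be the Jucys--Murphy elements of the symmetric group on $n$ letters, and put
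$$z=\prod_{i=1}^n\Big(\sum_kf_kJ_i^k\Big).$$
The coefficient of each permutation in $z$ is $\succeq0$. By Jucys' theorem \cite{J}, $z$ is central and acts on the irreducible representation $\lambda$ by $z_\lambda=\prod_{\square\in\lambda}f(y+\hbar c(\square))$. Recall that the coefficient of the identity in a central element with eigenvalues $\gamma_\lambda$ is $\frac1{n!}\sum_\lambda(\dim\lambda)^2\gamma_\lambda$.

(a) The sum $C$ of all $n$-cycles acts by $\pm(n-1)!/\dim\lambda$ if $\lambda$ is a hook, and by $0$ otherwise. So the coefficient of the identity in $C^2z$ is $\frac{(n-1)!}{n}\sum_{\text{hooks}}z_\lambda$, and it is $\succeq0$. The contents of the hooks of size $n$ are the intervals $[-a,b]$ with $a+b=n-1$.

(b) The sum of all commutators $[\alpha,\beta]$ acts by $(n!/\dim\lambda)^2$. Hence $n!\sum_{|\lambda|=n}z_\lambda$ is the coefficient of the identity in $\sum_{\alpha,\beta}[\alpha,\beta]\,z$. This is a weighted count of the factorizations
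$$[\alpha,\beta]\prod_{i=1}^n(j_{i,1}\,i)\cdots(j_{i,k_i}\,i)=1,\qquad j_{i,l}<i,$$
with weight $\prod_if_{k_i}$.

Such a factorization restricts to one on each orbit of the group generated by $\alpha$, $\beta$ and the transpositions. Here each orbit carries the order induced from $\{1,\dots,n\}$. The factorization is uniquely recovered from these restrictions, which may be chosen independently, and the weights multiply. By the exponential formula, the logarithm in (b) is the exponential generating series of the transitive factorizations. Each of its terms is $\succeq0$, and the term $n=1$ is $f$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main1}]
Suppose that the part of $\phi$ of $q$-degree less than $n$ is $\succeq0$. Form $Q$ from this truncation; then $Q\succeq0$. Lemma \ref{JM}(a), applied to each $Q^s$, shows that the right hand side of the first equation of \eqref{CS} is $\succeq0$. Its coefficient of $q^n$ is $n^2[q^n]\phi$. By induction, $\phi\succeq0$ and $Q\succeq0$. Lemma \ref{JM}(b) now gives
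\begin{equation}\label{lower}
\log Z\succeq\phi+Q\succeq0.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s2}

The coefficient of $q^n$ in $\log Z$ is a polynomial in $v$, so we may substitute $v=\hbar^{-2}$. Let $F_0(y)$ and $F_1(y)$ be the coefficients of $\hbar^{-2}$ and $\hbar^0$ in the result. By Theorem \ref{main1}, both have nonnegative coefficients. For a bundle $E$ with Chern roots $x_i$, put
$$\Phi(E)=\prod_ir(\sqrt{-1}\,x_i)=\sum_\lambda(\sqrt{-1})^{|\lambda|}\,r_\lambda\,m_\lambda(E),\qquad r_\lambda=\prod_ir_{\lambda_i}.$$

\begin{prop}\label{geom}
If $K_S^2=L\cdot K_S=0$, then
\begin{equation}\label{k3}
\sum_{n\ge0}q^n\int_{S^{[n]}}c(T)\,\Phi(L^{[n]})=\exp\Big(e(S)\,F_1(0)-\frac{L^2}2\,F_0''(0)\Big).
\end{equation}
For the generalized Kummer varieties,
\begin{equation}\label{kum}
\int_{K_n}c(K_n)\,\Phi(\cO^{[n]})=n^4\,[q^n]F_0(0).
\end{equation}
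\end{prop}

\begin{proof}
The method is that of \cite{EGL} and \cite{NW}. Put $\theta_L=c_1(L^{[n]})-c_1(\cO^{[n]})$. Let $G(S,L)$ be the generating series of the integrals of one of the two classes
$$\text{(A)}\quad c(T)\,\Phi(L^{[n]}),\qquad\qquad\text{(B)}\quad c(T)\,\Phi(\cO^{[n]})\,e^{\theta_L}.$$
By \cite[Theorem 4.1]{EGL}, these integrals are universal polynomials in $e(S)$, $K_S^2$, $L\cdot K_S$ and $L^2$. They are multiplicative under disjoint unions of surfaces. As in \cite[Theorem 4.2]{EGL}, it follows that $\log G(S,L)$ is linear in these four numbers. So it may be computed on toric surfaces.

Let a torus act on $\CC^2$ with tangent weights $t_1,t_2$, and on $L$ with weight $l$. Define $G(\CC^2,L)$ by localization. Let $H(t_1,t_2,l)$ be the homogeneous part of degree $0$ of its logarithm. On a projective toric surface, $\log G(S,L)$ is the sum of $H$ over the fixed points.

A localized integral has no pole along a hyperplane in the Lie algebra if the corresponding subtorus has compact fixed locus. Hence the coefficients of $H$ lie in $\CC[t_1^{\pm1},t_2^{\pm1},l]$. They are symmetric in $t_1,t_2$. Apply the same principle to the total spaces of line bundles on $\PP^1$. It shows that for all integers $a,b$ the sum
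$$H(t_1,t_2,l)+H(-t_1,t_2+at_1,l+bt_1)$$
is regular along $t_1=0$.

Suppose that a coefficient of $H$ begins with $f\,t_1^{-k}+g\,t_1^{1-k}$, where $f(t_2,l)\neq0$ and $k\ge2$. Regularity forces $k$ to be odd, and then forces $2g=a\,\partial_{t_2}f+b\,\partial_lf$ for all $a,b$. So $f$ is constant. This is impossible, since $f$ is homogeneous of degree $k$. Therefore
$$H=\frac{\alpha\,t_1t_2+\beta\,(t_1+t_2)^2+\gamma\,(t_1+t_2)\,l+\delta\,l^2}{t_1t_2}$$
for some series $\alpha,\beta,\gamma,\delta$ independent of the weights. By Bott's formula,
$$\log G(S,L)=\alpha\,e(S)+\beta\,K_S^2-\gamma\,L\cdot K_S+\delta\,L^2.$$

To find $\alpha$ and $\delta$, set $t_1=-t_2=t$. Label the fixed points of $(\CC^2)^{[n]}$ by partitions. The tangent weights are $\pm h(\square)t$, and the weights of $L^{[n]}$ are $l+c(\square)t$. Put $t=-\sqrt{-1}\,\hbar$. Then $t_1t_2=\hbar^2$, and $c(T)/e(T)$ becomes $\prod_\square(1+\hbar^{-2}h(\square)^{-2})$.

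In case (A), put also $l=-\sqrt{-1}\,y$. The local series is then $Z$ at $v=\hbar^{-2}$. So $\alpha=F_1(0)$ and $\delta=-\frac12F_0''(0)$, which proves \eqref{k3}.

In case (B), the local series is $Z$ at $v=\hbar^{-2}$ and $y=0$, with $q$ replaced by $qe^l$. So $\delta=\frac12D^2F_0(0)$. Let $\Psi=c(T)\Phi(\cO^{[n]})$, and let $L$ be ample on the abelian surface $A$. Taking the part of $G(A,L)=\exp(\delta L^2)$ that is quadratic in $L$ gives
$$\int_{A^{[n]}}\Psi\,\theta_L^2=L^2\,n^2\,[q^n]F_0(0).$$
The translation map $A\times K_n\to A^{[n]}$ is \'etale of degree $n^4$. It pulls $\Psi$ back to $1\otimes c(K_n)\Phi(\cO^{[n]})$. Since $H^1(K_n,\Q)=0$, it pulls $\theta_L$ back to $n\,c_1(L)\otimes1+1\otimes\theta_L|_{K_n}$. So the left hand side equals $n^{-2}L^2\int_{K_n}c(K_n)\Phi(\cO^{[n]})$, and \eqref{kum} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The signed integrals in the theorem are the coefficients of $r_\lambda$ in \eqref{k3} and \eqref{kum}. So the weak inequalities follow from $F_0,F_1\succeq0$. For strictness, assume $\ell(\lambda)<n$. We must show that $q^nr_\lambda$ occurs in $F_1(0)$ when $j\le n$, and in $F_0(0)$ when $j\le n-1$. For $j=0$ this follows from the case $r=1$ of Theorem \ref{main1}, so let $j\ge1$.

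By Lemma \ref{JM}(a), we have $D^2\phi\succeq v\sum_ss^2Q^s$. Also $Q\succeq q\,r\,(1+\Delta\phi)$. Hence
$$[q^s]\phi\succeq v\,r^s,\qquad [q^n]Q\succeq r\,\Delta[q^{n-1}]\phi,\qquad [q^n]\phi\succeq\frac v{n^2}\,[q^n]Q.$$
Iterate these inequalities and use \eqref{lower}. For $1\le d\le n-1$ we find a constant $\epsilon>0$ with
\begin{equation}\label{path}
[q^n]\log Z\succeq\epsilon\,(v^{d}+v^{d+1})\,(r\Delta)^d\,r^{n-d}.
\end{equation}
Here $r\Delta$ denotes the operator $f\mapsto r\cdot\Delta f$.

Pad $\lambda$ with zeros to a sequence $0=p_0\le p_1\le\dots\le p_{n-1}$. Then
$$p_0+\dots+p_i\le\frac{2j\,i}{n-1}.$$
Number the $n$ factors $r$ in \eqref{path} by $0,\dots,n-1$ from the left. For $i<d$, the factor $i$ is acted on by the first $i$ operators $\Delta$. The remaining factors are acted on by all of them.

Suppose first that $j\le n-1$. Take $d=j$, and take the term $\hbar^2\partial_y^2$ from each $\Delta$. We have $p_0+\dots+p_i\le2i$. So in the Leibniz expansion we can give exactly $p_i$ derivatives to the factor $i$, for every $i$. At $y=0$ this yields a positive multiple of $(v^j+v^{j+1})\hbar^{2j}r_\lambda$, which contributes to both $F_1(0)$ and $F_0(0)$.

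Suppose now that $j=n$. Take $d=n-1$, take $\hbar^4\partial_y^4/12$ from the leftmost $\Delta$, and take $\hbar^2\partial_y^2$ from the others. Now $p_0=0$ and $p_0+\dots+p_i\le2i+2$, so the same distribution is possible. It yields a positive multiple of $v^n\hbar^{2n}r_\lambda$, which contributes to $F_1(0)$.
\end{proof}

\begin{remark}
Let $S$ be a K3 surface, $n=2$ and $\eta=c_1(\cO^{[2]})$. Formula \eqref{k3} gives the familiar values $\int c_4=324$, $\int c_2\,\eta^2=-60$ and $\int\eta^4=12$.
\end{remark}

\section{Proof of Theorem \ref{main3}}\label{s3}

We use the Nakajima operators $\fa_k(\gamma)$ \cite{N} on $\bigoplus_nH^*(S^{[n]})$, in the conventions of \cite[Sections 2 and 3]{QY}. Thus $\fa_k(\gamma)$ lowers $n$ by $k$, its adjoint is $(-1)^k\fa_{-k}(\gamma)$, and
$$[\fa_k(\gamma),\fa_l(\gamma')]=-k\,\delta_{k,-l}\int_S\gamma\gamma'.$$
The operators $a_k=\fa_k(\pt)$, $k\ne0$, commute with each other. Let $\I_x$ be the $K$-theoretic restriction of the universal ideal sheaf to $\{x\}\times S^{[n]}$. Write $\CT$ for the constant term in $z$. We need two known results, both recalled in \cite{QY}.
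\begin{itemize}
\item (Li--Qin--Wang \cite{LQW}.) For $d\ge1$, cup product with $\ch_d(\I_x)$ is the operator $\frac1{d!}\CT\,a(z)^d$, where $a(z)=\sum_{k\ne0}a_kz^k$.
\item (Carlsson--Okounkov \cite{CO}.) Put $\gamma=1+c_1(M)$ and
$$W=\exp\Big(\sum_{k>0}\tfrac1k\,\fa_{-k}(\gamma-K_S)\Big)\exp\Big(-\sum_{k>0}\tfrac1k\,\fa_k(\gamma)\Big).$$
Let $\mathsf n$ be the number of points. For an operator $P$ of cup product,
$$\str(q^{\mathsf n}WP)=\sum_nq^n\int_{S^{[n]}}P\cdot c(\cT^{[n]}(M)).$$
The summand $1$ in $\gamma$ comes from twisting $M$ by a character.
\end{itemize}
By the first result, $\mathsf Y=\sum_ic_i(\I_x)\,y^{1-i}$ acts as $y\exp\CT\log(1+a(z)/y)$. Define polynomials $\zeta_k$ in the classes $c_i(\I_x)$ by
\begin{equation}\label{zeta}
y=\mathsf Y-\sum_{k\ge1}\zeta_k\,\mathsf Y^{-k}.
\end{equation}

\begin{lemma}\label{class}
$[\Sigma_{\mathbf k}]=\zeta_{k_1}\cdots\zeta_{k_p}$.
\end{lemma}

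\begin{proof}
The sum of the fundamental classes of the $S^{[n]}$ is $\mathbf 1=\exp(\fa_{-1}(1))|0\rangle$. By the definition of the Nakajima operators, $a_{-k_1}\cdots a_{-k_p}\mathbf 1=\sum_n[\Sigma_{\mathbf k}]$.

On the subspace $\Q[a_{-1},a_{-2},\dots]\mathbf 1$, the operator $a_1$ acts as $-1$, and $a_k$ acts as $0$ for $k\ge2$. So there $a(z)=-z+\sum_{k\ge1}a_{-k}z^{-k}$. Let $X=y+O(y^{-1})$ be the solution of $y=X-\sum_ka_{-k}X^{-k}$. Then
$$1+\frac{a(z)}y=\frac Xy\Big(1-\frac zX\Big)\Big(1+\sum_{i,l\ge1}a_{1-i-l}\,z^{-i}X^{-l}\Big).$$
The logarithms of the last two factors have no constant term in $z$. Hence $\mathsf Y$ acts on this subspace as $X$, and $\zeta_k$ acts as $a_{-k}$.
\end{proof}

\begin{prop}\label{dimer}
The limit $Y$ exists. Write $Y=\sum_i\gamma_i\,y^{1-i}$. For every polynomial $P$,
$$\sum_nq^n\int_{S^{[n]}}P\big(c_1(\I_x),c_2(\I_x),\dots\big)\,c(\cT^{[n]}(M))=P(\gamma_1,\gamma_2,\dots)\;\Xi(q)^{-\delta_S(M)}.$$
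\end{prop}

\begin{proof}
The first step is the usual evaluation of the trace \cite{C,QY}. For a polynomial $P$ in the $a_k$, put $\tau(P)=\str(q^{\mathsf n}WP)$. For all $k\neq0$ we have $a_kW=W(a_k-1)$ and $a_kq^{\mathsf n}=q^{\mathsf n+k}a_k$. Cyclicity of the trace gives $\tau(Pa_k)=q^k(\tau(Pa_k)-\tau(P))$. So $\tau/\tau(1)$ is the evaluation
$$a_k\longmapsto u_k=\frac{q^k}{q^k-1}.$$
The sums defining $\CT\,a(z)^d$ are finite on each $H^*(S^{[n]})$, and their evaluations converge $q$-adically. Put $u(z)=\sum_{k\ne0}u_kz^k$. It remains to prove that
\begin{equation}\label{Yu}
Y=y\exp\CT\log(1+u(z)/y).
\end{equation}

For $V\subset\Z$ finite, let $\mathsf L_V$ be the $V\times V$ matrix with zero diagonal and other entries $u_{a-b}=z_a/(z_a-z_b)$, where $z_a=q^a$. This is a Calogero--Moser Lax matrix, and we have the classical identity (compare \cite{SK})
$$\det(y+\mathsf L_V)=\mu_V(y).$$
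Indeed, in the expansion of the determinant a transposition $(a\,b)$ contributes $z_az_b/(z_a-z_b)^2=w_{|a-b|}$. The cycles on a given set of three or more elements contribute zero in total. To see this, fix an element $c$ and a cycle on the other elements. Inserting $c$ in the step $a\to b$ multiplies the weight by
$$z_c\Big(\frac1{z_a-z_c}-\frac1{z_b-z_c}\Big),$$
and these factors sum to zero around the cycle.

Finally, $\tr\mathsf L_{[0,N]}^d-\tr\mathsf L_{[1,N]}^d$ is a weighted sum over the closed walks of length $d$ in $[0,N]$ that visit $0$. The series $\CT\,u(z)^d$ is the same sum without the upper bound $N$. A closed walk that visits $0$ and exceeds $N$ has weight divisible by $q^{N+1}$. So $\mu_{[0,N]}/\mu_{[1,N]}$ agrees with the right hand side of \eqref{Yu} modulo $q^{N+1}$.
\end{proof}

The formula of Theorem \ref{main3} follows from Lemma \ref{class}, Proposition \ref{dimer} and the definitions \eqref{Bk} and \eqref{zeta}. Since $Y$ is odd in $y$, we have $B_k=0$ for even $k$. Since $\Sigma_{(k)}$ is empty for $n<k$, the series $B_k$ is divisible by $q^k$.

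For the signs, let $\nu(V)$ be $\mu_V$ with every $w_k$ replaced by $-w_k$. Abbreviate $w_{ab}=w_{|a-b|}$. For $b\in V$,
\begin{equation}\label{rec}
\nu(V)=y\,\nu(V-b)-\sum_{c\in V-b}w_{bc}\,\nu(V-b-c).
\end{equation}
Put $X=\lim_N\nu([0,N])/\nu([1,N])$. Rescaling $y$ by $\sqrt{-1}$ in \eqref{Bk} gives
\begin{equation}\label{X}
y=X+\sum_{j\ge0}(-1)^jB_{2j+1}\,X^{-2j-1}.
\end{equation}

We use a form of the path identity of Heilmann and Lieb \cite{HL}. For $U\subset V$ and $b\in V-U$,
\begin{equation}\label{HL}
\nu(V-U)\,\nu(V-b)-\nu(V)\,\nu(V-U-b)=\sum_Pw(P)\,\nu(V-(U\cup P))\,\nu(V-P).
\end{equation}
Here $P$ runs over the self-avoiding paths in the complete graph on $V$ that start at $b$ and meet $U$ exactly in their last vertex, and $w(P)$ is the product of the edge weights. To prove \eqref{HL}, expand $\nu(V-U)$ and $\nu(V)$ at $b$ by \eqref{rec}. The terms with $y$ cancel. The terms with $c\in U$ give the paths with one edge. Each $c\notin U$ gives $w_{bc}$ times the left hand side for $(V-b,U,c)$. Induction on $|V|$ completes the proof.

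Fix $N$. For $0\le a\le N$ and $U\subset[a,N]$, set
$$X_a=\frac{\nu([a,N])}{\nu([a+1,N])},\qquad g_a(U)=\frac{\nu([a,N]-U)}{\nu([a,N])}.$$

\begin{lemma}\label{mono}
For nonempty $U$, the ratio $g_a(U)$ is a finite sum of monomials
$$\frac{w_{k_1}\cdots w_{k_e}}{X_{c_1}\cdots X_{c_l}}\qquad\text{with}\quad l=2e+|U|,\quad c_i\le\max U+k_1+\dots+k_e.$$
\end{lemma}

\begin{proof}
We use descending induction on $a$. Write $g=g_{a+1}$, with $g(\emptyset)=1$. If $a\in U$, then $g_a(U)=g(U-a)/X_a$. If $a\notin U$, then \eqref{rec} gives
$$X_a=y-\sum_{b>a}w_{ab}\,g(b),\qquad X_a\,g_a(U)=y\,g(U)-\sum_{b>a,\ b\notin U}w_{ab}\,g(U\cup b).$$
Eliminate $y$ and apply \eqref{HL} with $V=[a+1,N]$. The result is
$$g_a(U)=g(U)+\frac1{X_a}\Big(\sum_{b\in U}w_{ab}\,g(b)\,g(U)+\sum_{b>a,\ b\notin U}w_{ab}\sum_Pw(P)\,g(U\cup P)\,g(P)\Big).$$
There is no subtraction on the right, and the relation $l=2e+|U|$ is preserved. The bound on the $c_i$ is also preserved. Indeed, a path $P$ ends in $U$, so $\max P$ exceeds $\max U$ by at most the sum of the lengths of its edges.
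\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main3}]
By \eqref{rec}, $y=X_0+\sum_{b=1}^Nw_b\,g_1(b)$. Expand the sum by Lemma \ref{mono}. A monomial involving $X_c$ is then divisible by $q^c$. By the proof of Proposition \ref{dimer}, $X_c\equiv X$ modulo $q^{N-c+1}$. So, modulo $q^{N+1}$, we may replace every $X_c$ by $X$. Compare the result with \eqref{X}. We find that $(-1)^jB_{2j+1}$ is congruent modulo $q^{N+1}$ to a sum of monomials of degree $j+1$ in the $w_k$. Since $N$ is arbitrary, its coefficients are nonnegative integers.

Strict positivity is clear for $B_1=\sum_kw_k$. For $k\ge2$, recall from \cite{BN} (see \cite[Section 1]{QY}) that
$$\sum_nq^nc(T)=\exp\Big(\sum_\mu q^{|\mu|}\,b_\mu\,\fa_{-\mu}(1)+\cdots\Big)|0\rangle$$
for universal constants $b_\mu$. The omitted terms involve $K_S$ or the Euler class of $S$, and they commute with $a_k$. Pair this identity with $a_{-k}\mathbf 1$ to get
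$$B_k=(-1)^{k-1}k\sum_{i\ge0}b_{(k,1^i)}\,q^{k+i}.$$
Boissi\`ere \cite{B} showed that $(-1)^j(2j+1)\,b_{(2j+1)}$ is the $j$th Catalan number. So the coefficient of $q^{2j+1}$ in $(-1)^jB_{2j+1}$ is positive.

Now let $N\ge n\ge2j+1$. One of the monomials above has order at most $2j+1$ in $q$. Having degree $j+1$, it contains the factor $w_1=\sum_{s\ge1}s\,q^s$. Hence its coefficient of $q^n$ is positive.
\end{proof}

In particular, $(-1)^jb_{(2j+1,1^i)}>0$ for all $j\ge1$ and $i\ge0$.

\section{Relative Hilbert schemes}\label{s4}

Let $C\subset S$ be a nonsingular curve, and let $(S/C)^{[n]}$ be the relative Hilbert scheme of Li and Wu \cite{LW}. It carries the classes $\cT^{[n]}_{S/C}(M)$ and $L^{[n]}$ of \cite{GS}. For $x\notin C$, define $\zeta_k$ on it by \eqref{zeta}.

\begin{cor}
\begin{enumerate}
\item[(i)] For every pair $(S,C)$,
$$\sum_nq^n\int_{(S/C)^{[n]}}\zeta_{k_1}\cdots\zeta_{k_p}\;c(\cT_{S/C}^{[n]}(M))=B_{k_1}\cdots B_{k_p}\;\Xi(q)^{-\int_Se(T_S[-C]\otimes M)}.$$
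\item[(ii)] Let $K_S^2=0$ and $e(S)>0$, and let $C$ be a smooth fiber of an elliptic fibration of $S$. For a partition $\lambda$ of $2j\le2n$ with $\ell(\lambda)<n$,
$$(-1)^j\int_{(S/C)^{[n]}}c_{2n-2j}(\cT^{[n]}_{S/C}(\cO))\;m_\lambda(\cO^{[n]})>0.$$
\end{enumerate}
\end{cor}

\begin{proof}
Degenerate $S$ to the normal cone of $C$, with special fiber $S\cup_C\PP$. On each component $(S/C)^{[n_1]}\times(\PP/C)^{[n_2]}$ of the degenerate Hilbert scheme, the twisted tangent class and the tautological bundle split as sums \cite[Sections 3 and 4]{GS}. The class $\I_x$ is pulled back from the first factor. As in \cite[Section 2]{GS}, the series of $S$ is therefore the product of the series of $S/C$ and of $\PP/C$.

In (i), the factor $\PP/C$ carries no $\zeta_k$. So the ratio of the series with and without the insertions is the same for $S$ and for $S/C$. Now apply Theorem \ref{main3} and the relative Carlsson--Okounkov formula \cite[Theorem 2]{GS}, which is the case $p=0$.

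In (ii) we have $\PP=C\times\PP^1$. By \eqref{k3}, the series of $c(T)\Phi(\cO^{[n]})$ for $\PP$ is $1$. Degenerating $\PP$ itself shows that this series is the square of the series for $\PP/C$, which is therefore also $1$. So $S/C$ and $S$ have the same series, and Theorem \ref{main2} applies.
\end{proof}

\begin{thebibliography}{ACCX}
\bibitem[ACCX]{ACCX} V. Alekseev, A. Chakravarty, D. Choi, S. Xu, \emph{Qin's quasimodularity conjecture for Hilbert schemes of points}, arXiv:2609.33884.
\bibitem[B]{B} S. Boissi\`ere, \emph{Chern classes of the tangent bundle on the Hilbert scheme of points on the affine plane}, J. Algebraic Geom. 14 (2005).
\bibitem[BN]{BN} S. Boissi\`ere, M. Nieper-Wi\ss kirchen, \emph{Generating series in the cohomology of Hilbert schemes of points}, LMS J. Comput. Math. 10 (2007).
\bibitem[C]{C} E. Carlsson, \emph{Vertex operators and quasimodularity of Chern numbers on the Hilbert scheme}, Adv. Math. 229 (2012).
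\bibitem[CO]{CO} E. Carlsson, A. Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012).
\bibitem[D]{D} R. Dijkgraaf, \emph{Mirror symmetry and elliptic curves}, in The moduli space of curves, Progr. Math. 129 (1995).
\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).
\bibitem[GH]{GH} M. Guay-Paquet, J. Harnad, \emph{Generating functions for weighted Hurwitz numbers}, J. Math. Phys. 58 (2017).
\bibitem[GS]{GS} A. Gholampour, A. Sheshmani, \emph{Intersection numbers on the relative Hilbert schemes of points on surfaces}, arXiv preprint (2015).
\bibitem[HL]{HL} O. Heilmann, E. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972).
\bibitem[J]{J} A.-A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974).
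\bibitem[KKS]{KKS} D. Kazhdan, B. Kostant, S. Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. 31 (1978).
\bibitem[LQW]{LQW} W.-P. Li, Z. Qin, W. Wang, \emph{Hilbert schemes and $\mathcal W$ algebras}, Int. Math. Res. Not. (2002).
\bibitem[LW]{LW} J. Li, B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).
\bibitem[M]{M} S. Mozgovoy, \emph{Integrals over Hilbert schemes and multiple $q$-zeta values}, arXiv:2611.16768.
\bibitem[N]{N} H. Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997).
\bibitem[NO]{NO} N. Nekrasov, A. Okounkov, \emph{Seiberg--Witten theory and random partitions}, in The unity of mathematics, Progr. Math. 244 (2006).
\bibitem[NW]{NW} M. Nieper-Wi\ss kirchen, \emph{On the Chern numbers of generalised Kummer varieties}, Math. Res. Lett. 9 (2002).
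\bibitem[O00]{O00} A. Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000).
\bibitem[O14]{O14} A. Okounkov, \emph{Hilbert schemes and multiple $q$-zeta values}, arXiv:1404.3873.
\bibitem[OSV]{OSV} G. Oberdieck, J. Song, C. Voisin, \emph{Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds}, arXiv:2110.02211.
\bibitem[QY]{QY} Z. Qin, F. Yu, \emph{On Okounkov's conjecture connecting Hilbert schemes of points and multiple $q$-zeta values}, arXiv:1510.00837.
\bibitem[R]{R} S. Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems I}, Comm. Math. Phys. 115 (1988).
\bibitem[SK]{SK} K. Sawada, T. Kotera, \emph{Integrability and a solution for the one-dimensional $N$-particle system with inversely quadratic pair potentials}, J. Phys. Soc. Japan 39 (1975).
\bibitem[WZ]{WZ} Z.-L. Wang, J. Zhou, \emph{Hilbert schemes, Chern characters of tangent bundles, and quasimodular forms}, arXiv:2612.16413.
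\end{thebibliography}
\end{document}
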